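\documentclass{elsart}
\usepackage{natbib}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newcommand{\bv}{\boldsymbol{b}}
\newcommand{\fv}{\boldsymbol{f}}
\newcommand{\rv}{\boldsymbol{r}}
\newcommand{\uv}{\boldsymbol{u}}
\newcommand{\wv}{\boldsymbol{w}}
\newcommand{\Bv}{\boldsymbol{B}}
\newcommand{\Zv}{\boldsymbol{Z}}
\newcommand{\Lamv}{\boldsymbol{\Lambda}}
\newcommand{\lamv}{\boldsymbol{\lambda}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mut}{\widetilde{\mu}}
\newcommand{\Ut}{\widetilde{U}}
\def\rf#1{(\ref{#1})}

\begin{document}

\begin{frontmatter}

\title{Exact aligned states in a \\ nonlinear dynamo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
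In the Archontis dynamo a steady body force maintains a flow and a magnetic field which differ only by an amount of the order of the diffusivity $\eps$. For a force of fixed form, the evidence for such states has been numerical. This paper proves that they exist. A single real-analytic force is constructed in the periodic cube for which, at unit magnetic Prandtl number and every Grashof number $\eps^{-1}>1$, the magnetohydrodynamic (MHD) equations have a steady solution with a non-zero magnetic field of zero mean. As $\eps\to0$ the energies reach equipartition, field and flow align at the optimal rate, and the rescaled Elsasser variables stay bounded in every Sobolev norm. The whole branch is obtained from one solution of the unforced MHD equations with the Lorentz force reversed, which is built from layers of helical rolls. The force is not the Kolmogorov force used in simulations, and stability is not addressed.
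\end{abstract}

\end{frontmatter}

\section{Introduction}\label{secintro}

The mathematical theory of dynamos is mostly a theory of growth. Fast kinematic dynamo action has recently been established for a smooth steady flow in a periodic cube \citep{CoSoVi26}, and growing modes have been shown to make certain flows nonlinearly unstable within the full MHD equations \citep{GeRo07,NaVi25}. Such results do not say at what level a field can be maintained. Saturation at small diffusivity has been studied mainly by simulation and by asymptotic expansion \citep[e.g.,][]{SeGa19}.

A particularly simple form of saturation was found in the simulations of \cite{Ar00}, \cite{DoAr04} and \cite{CaGa06a}. With the Kolmogorov force $(\sin z,\sin x,\sin y)$, the system settles to a steady state in which the flow $\uv$ and field $\bv$ are both of order unity, while $\uv-\bv$ is of the order of the dimensionless diffusivity $\eps$. \cite{GiPoZh10}, whom we call GPZ, followed this state numerically to $\eps=10^{-4}$ and analysed its dissipative structures. They also proved that any smooth force admits at least one smooth steady state, and that $\lamv=(\uv-\bv)/\eps$ is then $O(\eps^{-1})$ in the Sobolev space $W^1_2$ and $O(\eps^{-3})$ in $W^2_2$. This theorem does not yield a dynamo, since its conclusion is met by a Navier--Stokes flow with $\bv=0$. Nor do the bounds imply alignment or permit passage to the limit $\eps\to0$, and GPZ left the solvability of the limiting equations open.

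The closest analytical construction known to us is the scaling argument of \cite{CaGa06b,CaGa08}. If a flow $\wv$ supports a neutral magnetic mode $\Bv$ at unit diffusivity, then $\Bv+\eps\wv$ supports the same mode at diffusivity $\eps$, and one may define the force to be whatever the momentum equation requires. The form of that force, however, changes with $\eps$. In the simulations, and in the problem posed by GPZ, the form of the force is given and only the Grashof number varies.

Our aim is to prove that aligned dynamos exist in this stricter sense. We give one force, and an exact branch of dynamos driven by it for all $0<\eps<1$, on which $\lamv$ is bounded in every Sobolev norm. To our knowledge no such branch has been established before for any force. The starting point is the scaling argument just described. We observe that its dependence on $\eps$ can be removed if $(\wv,\Bv)$ also satisfies an unforced momentum equation in which the Lorentz force has the wrong sign. Most of the paper is devoted to solving this auxiliary system.

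The results are stated in \S\ref{secgov} and reduced there to the auxiliary problem. In \S\ref{secsym} we impose symmetries and expand in horizontal Fourier modes. In \S\ref{secbounds} we bound the modes and obtain a solution up to three matching conditions. Its two regions are examined in \S\S\ref{seccorner} and \ref{secside}, the conditions are verified in \S\ref{secexist}, and \S\ref{secdisc} discusses what remains open.

\section{Governing equations}\label{secgov}

We use the scaling of GPZ, with unit magnetic Prandtl number and Grashof number $\eps^{-1}$. Vector fields on $\Tbb^3=[0,2\pi]^3$ are periodic, solenoidal and of zero mean, and $\Pc$ is the projection onto solenoidal fields. Steady states obey
\begin{equation}
\Pc(\uv\cdot\nabla\uv-\bv\cdot\nabla\bv)=\eps\nabla^2\uv+\eps\fv,\qquad
\uv\cdot\nabla\bv-\bv\cdot\nabla\uv=\eps\nabla^2\bv .
\label{mhd}
\end{equation}
In terms of $\Lamv=\uv+\bv$ and $\lamv=(\uv-\bv)/\eps$ these read
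\begin{equation}
\Pc(\lamv\cdot\nabla\Lamv)=\nabla^2\Lamv+\fv,\qquad
\Pc(\Lamv\cdot\nabla\lamv)=\eps\nabla^2\lamv+\fv .
\label{els}
\end{equation}

{\bf Theorem 1.} {\it There are non-zero real-analytic fields $\fv$, $\wv$ and $\Bv$ on $\Tbb^3$, with $\Bv$ nowhere zero, such that
\begin{equation}
\uv=\Bv+\eps\wv,\qquad \bv=\sqrt{1-\eps^2}\,\Bv
\label{branch}
\end{equation}
solves \rf{mhd} for every $0<\eps<1$. Along this branch:

(i) $\Lamv$ and $\lamv$ are bounded in every $W^s_2(\Tbb^3)$ uniformly in $\eps$. As $\eps\to0$ they converge in these spaces to $2\Bv$ and $\wv$, which solve \rf{els} with $\eps=0$.

(ii) The kinetic and magnetic energies both tend to $\frac12\|\Bv\|_2^2$, and the total dissipation equals $2\eps\|\nabla\Bv\|_2^2$.}

No smooth force $\fv\ne0$ can give closer alignment than the order $\eps$ found here. Indeed the first of \rf{els} gives $\|\Lamv\|_2\le\|\fv\|_2$, and multiplying the second by $\fv$ we find, for $\eps\le1$,
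\begin{equation}
\|\fv\|_2^2\le\left(\|\fv\|_2\|\nabla\fv\|_\infty+\|\nabla^2\fv\|_2\right)\|\lamv\|_2 .
\end{equation}
This use of the force as a test function is familiar from bounds on dissipation \citep[e.g.,][]{DoFo02}.

The auxiliary system is
\begin{equation}
\Pc(\wv\cdot\nabla\wv+\Bv\cdot\nabla\Bv)=\nabla^2\wv,\qquad
\wv\cdot\nabla\Bv-\Bv\cdot\nabla\wv=\nabla^2\Bv .
\label{aux}
\end{equation}
With $\Zv=\wv-i\Bv$ it becomes a single complex equation,
\begin{equation}
\nabla^2\Zv=\Pc(\overline{\Zv}\cdot\nabla\Zv),\qquad\nabla\cdot\Zv=0 .
\label{Z}
\end{equation}
From now on we write $\rv=(x,z)$ with $x\in\mathbb{R}^2$, and use plain type for horizontal vectors. Let $k_j=(\cos\frac{j\pi}3,\sin\frac{j\pi}3)$, and let $\Gamma$ be the hexagonal lattice generated by $k_0$ and $k_1$.

{\bf Theorem 2.} {\it For every sufficiently large $L$, equation \rf{Z} has a Lipschitz solution of zero mean, with horizontal wave vectors in $\Gamma$ and period $12L$ in $z$, whose imaginary part vanishes nowhere.}

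We first deduce Theorem 1. Equation \rf{Z} is invariant under rotations and under $\Zv(\rv)\mapsto c\Zv(c\rv)$. Rotate $k_0$, $k_1$ and the vertical into the directions $(1,-1,0)$, $(1,0,-1)$ and $(1,1,1)$, and take $c=\sqrt2\,l$ and $L=\pi l/(3\sqrt6)$ for a large integer $l$. All wave vectors then have integer components, so we have a solution on $\Tbb^3$. It is smooth by elliptic regularity. With its pressure $\phi$ it satisfies the analytic elliptic system
\[
\nabla^2\Zv=\overline{\Zv}\cdot\nabla\Zv+\nabla\phi,\qquad
\nabla^2\phi=-\partial_i\overline{Z}_j\,\partial_jZ_i ,
\]
and so it is real-analytic \citep{Mo58}.

By the second of \rf{aux}, the pair \rf{branch} satisfies the induction equation. Also
\begin{align*}
\uv\cdot\nabla\uv-\bv\cdot\nabla\bv-\eps\nabla^2\uv
={}&\eps\,(\Bv\cdot\nabla\wv+\wv\cdot\nabla\Bv-\nabla^2\Bv)\\
&+\eps^2(\wv\cdot\nabla\wv+\Bv\cdot\nabla\Bv-\nabla^2\wv).
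\end{align*}
The last bracket is a gradient, and so \rf{mhd} holds with
\begin{equation}
\fv=2\Pc(\Bv\cdot\nabla\wv),
\end{equation}
which is independent of $\eps$. Part (i) follows from $\lamv=\wv+\eps\Bv/(1+\sqrt{1-\eps^2})$. Multiplying \rf{Z} by $\Zv$, without conjugation, and integrating shows that $\nabla\wv$ and $\nabla\Bv$ are orthogonal in $L_2$ and have equal norms. This gives the dissipation in (ii), and shows that $\wv\ne0$ and $\fv\ne0$. It remains to prove Theorem 2.

\section{Symmetries}\label{secsym}

A prime denotes $d/dz$, and $k^\perp$ is $k$ turned through $+\pi/2$. We seek a solution
\begin{equation}
\Zv=(-ih(z),0)+\sum_{k\in\Gamma\setminus0}(iV_k(z),A_k(z))\,e^{ik\cdot x},\qquad
V_k=A_k'\frac{k}{|k|^2}+T_k\frac{k^\perp}{|k|},
\label{ansatz}
\end{equation}
with $h$, $A_k$ and $T_k$ real. This field is solenoidal, and $h$ is the horizontal average of $\Bv$. Since $\Zv$ is complex, the modes $k$ and $-k$ are independent. Set
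\[
X_k=(A_k,T_k),\qquad Y_k=(V_k,A_k),\qquad \mu_k=k\cdot h-|k|^2 ,
\]
and, with $p$ and $q$ running over $\Gamma\setminus0$,
\begin{equation}
N_k=(N_k^h,N_k^v)=\sum_{q-p=k}\left[(V_p\cdot q)Y_q+A_pY_q'\right]-A_{-k}\,(h',0).
\label{N}
\end{equation}
Mode $k$ of \rf{Z} is $Y_k''+\mu_kY_k=N_k+(k\phi_k,\phi_k')$. Its divergence is
\[
\phi_k''-|k|^2\phi_k=k\cdot N_k^h+(k\cdot h')A_k-(N_k^v)' .
\]
Let $G_k$ denote convolution with $e^{-|k||z|}/(2|k|)$. Eliminating $\phi_k$ gives
\begin{align}
X_k''+\mu_kX_k&=\Fc_k=(\Fc_k^A,\Fc_k^T),\label{modes}\\
\Fc_k^A&=|k|^2G_kN_k^v-\left(G_k[k\cdot N_k^h+(k\cdot h')A_k]\right)',\label{FA}\\
\Fc_k^T&=k^\perp\cdot N_k^h/|k| .\label{FT}
\end{align}
Conversely \rf{modes} implies the vector equation, whose residual then has no vertical component, no component along $k^\perp$ and no divergence. The horizontal average of \rf{Z} holds if
\begin{equation}
h'=-\sum_{k\ne0}A_kV_k .
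\label{mean}
\end{equation}

We impose invariance under two half-turns about horizontal axes, at heights $0$ and $L$. Let $\Rc_0$ be the reflection of the plane that exchanges $k_0$ and $k_1$, and $\Rc_1$ the reflection that fixes $k_0$. We require
\begin{equation}
X_{\Rc_jk}(2jL-z)=-X_k(z),\qquad h(2jL-z)=\Rc_jh(z),\qquad j=0,1 .
\label{sym}
\end{equation}
The $\Fc_k$ then transform like the $X_k$. Functions given on $(0,L)$ have a unique extension obeying \rf{sym}, possibly with jumps at multiples of $L$, and we always understand them to be so extended. A shift by $2L$ acts as a rotation through $-\pi/3$. Hence the extension has period $12L$, and $h$ has zero mean.

The six modes with $|k|=1$ are all described by $X_{k_0}$, which is odd about $z=L$ and $z=-5L$. Its restrictions to $(0,L)$, $(-L,0),\dots,(-5L,-4L)$ are copies of the modes $k_0$, $k_1$, $k_5$, $k_2$, $k_4$, $k_3$ on $(0,L)$. In particular $X_{k_1}(z)=-X_{k_0}(-z)$. We abbreviate
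\begin{equation}
X_{k_0}=(A,T),\qquad \mu=\mu_{k_0},\qquad U=-\mu_{k_1},\qquad
\gamma=k_0^\perp\cdot h=\frac{1-2U-\mu}{\sqrt3}.
\label{abbr}
\end{equation}

It may help to describe the solution in advance. As $z$ increases, $h$ travels slowly round the regular hexagon with sides $k_j\cdot h=1$. On each side the mode $k_j$ is marginal. It forms weak helical rolls, whose mean electromotive force moves $h$ along that side through \rf{mean}. The interval $[0,L]$ runs from the corner $h=(1,1/\sqrt3)$, where one family of rolls replaces another, to the midpoint $h=(1,0)$ of a side. The generation of mean field is an alpha effect, as in \cite{Ro72}. The corners resemble the symmetric domain walls of convection constructed by \cite{HaIo21}, although our method is different.

\section{Bounds for the modes}\label{secbounds}

We shall prescribe the coefficients and right-hand sides in \rf{modes}, solve for the modes, and then recompute what was prescribed. There are three parameters,
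\[
\theta=(\tau,S,m)\in\Qc=[\tfrac12,1]\times[S_0,S_1]\times[m_0,m_1],
\]
which control the helicity, amplitude and vertical wavenumber of the rolls. Put
\begin{equation}
\delta=(S/L)^{1/3},\quad a=\delta^{3/2},\quad \xi=\delta z,\quad
\omega=e^{-\delta\,{\rm dist}(z,\,2L\mathbb{Z})}+\delta^{5/4}.
\end{equation}
A dot denotes differentiation in the scaled variable. Since $\delta L=S\delta^{-2}$,
\begin{equation}
\int_{\xi_1}^{\delta L}\omega^2\,d\xi\le e^{-2\xi_1}+2S\delta^{1/2}
\qquad(0\le\xi_1\le\delta L).
\label{tail}
\end{equation}
Also $\omega(z_1)\le e^{\delta|z_1-z_2|}\omega(z_2)$, so for small $\delta$ convolution with the exponential kernels below preserves the weights $\omega$ and $\omega^2$.

The positive numbers $m_0<m_1\le\frac1{10}$, $S_0<S_1$, $\kappa\ge2$ and $\Theta_*$ are absolute constants, to be fixed in \S\ref{seccorner}. Positive constants $c$ and $C$ may depend on them. A further large constant $K$ is fixed in \S\ref{ssecloop}, and dependence on it is shown by writing $C_K$ or $O_K$. Finally $L$ is taken large in terms of all of these. Estimates are uniform in $\theta$.

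An \emph{input} is a collection of measurable functions $\mut$, $\Ut$ and $F_k=(F^A_k,F^T_k)$ on $(0,L)$, subject to the following bounds. First, $|\mut|\le\delta$ and
\begin{equation}
\min(\delta^3z/\kappa,\tfrac13)\le\Ut\le\min(\kappa(\delta^2+\delta^3z),\tfrac23).
\label{Ubox}
\end{equation}
Secondly, with the $F_k$ extended like the $X_k$,
\begin{equation}
|F_k|\le \frac{K^2a^3\omega}{|k|^{4}}\quad(|k|>1),\qquad
|F_{k_0}|\le
\begin{cases}
Ka^2\omega&\text{on }(-5L,-L/2),\\
K^2a^3\omega&\text{on }(-L/2,0),\\
K^2a^3\omega^2&\text{on }(0,L).
\end{cases}
\label{Fbox}
\end{equation}
The pair $(\mut,\Ut)$ defines a mean field $\widetilde h$ as in \rf{abbr}, and hence coefficients $\mut_k$. On $(0,L)$,
\begin{equation}
-C|k|^2\le\mut_k\le-|k|^2/4\qquad(k\ne k_0,k_1).
\label{damp}
\end{equation}
For $|k|\ge\sqrt3$ this follows from $|\widetilde h|\le2/\sqrt3+O(\delta)$. For $k_2,\dots,k_5$ the values of $\mut_k$ are $-1-\Ut-\mut$, $-2-\mut$, $-2+\Ut$ and $-1+\Ut+\mut$.

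\subsection{The damped modes}\label{ssecdamp}

For $|k|>1$, let $X_k$ be the $12L$-periodic solution of
\begin{equation}
X_k''+\mut_kX_k=F_k .
\label{lin}
\end{equation}
These solutions are unique and so obey \rf{sym}. By \rf{damp} and the maximum principle, $|X_k|\le CK^2a^3\omega|k|^{-6}$. The equation then bounds $X_k''$, and interpolation on intervals of length $1/|k|$ bounds $X_k'$. With the pointwise notation $\|Y_k\|=|k||Y_k|+|Y_k'|$, we obtain
\begin{equation}
\|Y_k\|\le CK^2a^3\omega|k|^{-5}\qquad(|k|>1).
\label{high}
\end{equation}

For $k=k_0$ we solve \rf{lin} on $[-5L,0]$, with
\[
X_{k_0}(-5L)=0,\qquad X_{k_0}(0)=a(1,\tau).
\]
Put $\zeta=-\delta z$ and $v(\zeta)=-\delta^{-2}\mut_{k_0}(z)$. By \rf{Ubox} and \rf{damp}, $c\zeta\le v\le C(1+\zeta)$. The equation is $\Lc X_{k_0}=-\delta^{-2}F_{k_0}$, where $\Lc=-d^2/d\zeta^2+v$. Since $v\ge c\delta^{-2}$ for $z\le-L/2$, \rf{Fbox} gives
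\[
\delta^{-2}|F_{k_0}|\le C_Ka\left[\delta e^{-\zeta}+\delta^{3/2}(1+v)\right].
\]
The Airy function $\psi={\rm Ai}(c^{1/3}\zeta-1)$ is positive for $\zeta\ge0$, decays faster than any exponential, and satisfies $\Lc\psi\ge c^{2/3}\psi$. Hence, for $C$ large,
\[
\Lc(e^{-\zeta}+C\psi)\ge e^{-\zeta},\qquad \Lc(1+C\psi)\ge\tfrac12(1+v).
\]
Let $y$ solve $\Lc y=0$ with $y(0)=1$ and $y(5\delta L)=0$. These barriers show that
\begin{equation}
X_{k_0}=a(1,\tau)\,y+R,\qquad 0\le y\le C\psi,\qquad
|R|\le C_Ka(\delta e^{-\zeta}+\delta^{3/2}).
\label{split}
\end{equation}
The equation and interpolation on unit intervals of $\zeta$ give
\begin{equation}
|y|+|\dot y|+|\ddot y|\le Ce^{-\zeta},\qquad |R|+|\dot R|\le C_Ka\delta(1+\zeta).
\label{yR}
\end{equation}
Using unit intervals of $z$ instead, we find that $R$, $R'$ and $R''$ are $O_K(a\delta^{1/4}\omega)$ on $[-L,0]$. Thus, on $(0,L)$,
\begin{equation}
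Y_{k_1}=-a\,y(\xi)\,(\tau k_1^\perp,1)+O_K(a\delta^{1/4}\omega),\qquad
Y_{k_1}'=O_K(a\delta^{1/4}\omega).
\label{partner}
\end{equation}
On $[-5L,-L/2]$ we have $\mut_{k_0}\le-c$. A second use of the maximum principle gives $|X_{k_0}|\le CKa^2\omega+Cae^{-c(|z|-L/2)}$ there. Consequently, on $(0,L)$,
\begin{equation}
\|Y_{k_j}\|\le CKa^2\omega\qquad(j=2,3,4,5).
\label{unit}
\end{equation}

\subsection{The oscillatory mode}\label{ssecosc}

On $(0,L)$ let $E=\sum_{k\ne0,k_0}A_kV_k$, which is now known and satisfies $|E|\le Ca^2\omega^2$. Define $n(\xi)$ by $\dot n=-\delta^{-3}k_0\cdot E$ and $n(\delta L)=m^2$. By \rf{high}, \rf{partner} and \rf{unit},
\begin{equation}
\dot n=\sigma y^2+O_K(\delta^{1/4}\omega^2),\qquad \sigma=\sqrt3\,\tau/2 .
\label{n}
\end{equation}
The $k_0$ component of \rf{mean} is satisfied by $\mu=\delta^2n-A^2/2$. With this $\mu$, we continue $(A,T)$ from $z\le0$ to $[0,L]$ as the $C^1$ solution of
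\begin{equation}
A''+\mu A=\Pi+F^A_{k_0},\qquad T''+\mu T=F^T_{k_0},\qquad
\Pi=2AA'^2-\delta^2nA^3 .
\label{ivp}
\end{equation}
Here $\Pi$ is the leading part of the pressure gradient, which is too large to be treated as an error. We then define $h$ on $[0,L]$ by \rf{mean} and
\begin{equation}
k_0\cdot h(0)=k_1\cdot h(0)=1+\mu(0).
\label{h0}
\end{equation}
Thus $k_0\cdot h=1+\mu$, and $U$ and $\gamma$ are given by \rf{abbr}.

To see that the solution of \rf{ivp} reaches $z=L$, write $(A,T)=a(\alpha,\beta)$, $F_{k_0}=a^3(g_1,g_2)$ and $P=2\alpha\dot\alpha^2-n\alpha^3$. Then $|g_i|\le K^2\omega^2$ and
\begin{equation}
\ddot\alpha+(n-\tfrac12\delta\alpha^2)\alpha=\delta^3P+\delta g_1,\qquad
\ddot\beta+(n-\tfrac12\delta\alpha^2)\beta=\delta g_2 .
\label{ab}
\end{equation}
Introduce
\[
H=\dot\alpha^2+n\alpha^2-\tfrac14\delta\alpha^4,\quad
J=\dot\alpha\dot\beta+n\alpha\beta-\tfrac14\delta\alpha^3\beta,\quad
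D=(\dot\alpha\beta-\alpha\dot\beta)/\delta .
\]
Direct calculation gives the identities
\begin{align}
\dot H&=\dot n\alpha^2+2\dot\alpha(\delta^3P+\delta g_1),\label{H}\\
\dot J&=\dot n\alpha\beta-\tfrac14\delta^2\alpha^2D+\dot\beta(\delta^3P+\delta g_1)+\delta\dot\alpha g_2,\label{J}\\
\dot D&=\delta^2\beta P+\beta g_1-\alpha g_2,\label{D}\\
H\beta&=J\alpha+\delta D\dot\alpha,\qquad
H\dot\beta=J\dot\alpha-\delta D(n-\tfrac14\delta\alpha^2)\alpha .\label{invert}
\end{align}

By \rf{tail}, \rf{yR} and \rf{n}, $|n|\le C$, and $n\ge m^2/2$ beyond a fixed point $\xi_0\le C$. On $[0,\xi_0]$, both equations \rf{ab} are $O_K(\delta)$ perturbations of the same linear equation. Hence $c\le|\alpha|+|\dot\alpha|\le C$ there, while $\beta-\tau\alpha$ and its derivative are $O_K(\delta)$.

Beyond $\xi_0$, $H$ is comparable with $\alpha^2+\dot\alpha^2$ as long as $\delta\alpha^2\le m^2$, and then
\[
|\dot H|\le C\omega^2H+C_K(\delta^3H^2+\delta\omega^2H^{1/2}).
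\]
The interval has length at most $S_1\delta^{-2}$. By \rf{tail} and continuation, $c\le H\le C$ on all of $[\xi_0,\delta L]$. Next, (\ref{J}--\ref{invert}) give
\[
|\dot J|+|\dot D|\le C_K(\delta^2+\omega^2)(1+|J|+|D|),
\]
so that $|J|+|D|\le C_K$ by Gronwall's inequality. Put $r=J/H$ for $\xi\ge\xi_0$, and let $r$ be constant on $[0,\xi_0]$. Then $r(0)=\tau+O_K(\delta)$ and
\begin{equation}
\beta=r\alpha+O_K(\delta),\qquad
\dot r=-\frac{\delta^2\alpha^2D}{4H}+O_K(\delta^3+\delta\omega^2),
\label{r}
\end{equation}
the second relation holding for $\xi\ge\xi_0$. Finally \rf{mean} and \rf{partner} yield
\begin{equation}
\dot\gamma=-\delta^2\alpha\beta+O(\delta^2\omega^2),\qquad
\delta^{-2}\dot U=\tfrac{\sqrt3}2\alpha\beta+O_K(\delta^{1/4}),
\label{gU}
\end{equation}
with $\gamma(0)=1/\sqrt3+O(\delta^2)$ and $\delta^{-2}U(0)=-n(0)+\delta/2$.

\subsection{Recomputing the input}\label{ssecloop}

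To \emph{truncate} a quantity to an interval is to replace it by the nearest point of that interval. We make two truncations, both shown in \S\ref{secexist} to have no effect.

The new $\mut$ is $\mu$, which is $O(\delta^2)$. The new $\Ut$ is $U$ truncated to the range \rf{Ubox}. We evaluate $N_k$ and $(k\cdot h')A_k$ on $(0,L)$ from \rf{N} and \rf{mean}, with undifferentiated occurrences of $T$ truncated to $[-\kappa a,\kappa a]$. We extend the results by symmetry and form $\Fc_k$. The new $F_k$ on $(0,L)$ is $\Fc_k$, except that
\begin{equation}
F^{A,\rm new}_{k_0}=\Fc^A_{k_0}-\Pi+\Pi(L)e^{z-L}.
\label{Fnew}
\end{equation}

We must check \rf{Fbox}. After truncation we have, on $(0,L)$,
\[
\|Y_{k_0}\|\le Ca,\qquad \|Y_{k_1}\|\le Ca\omega,\qquad |h'|\le Ca^2,
\]
and all other modes obey $\|Y_k\|\le CKa^2\omega|k|^{-5}$. Products of the modes $k_0$ and $k_1$ occur only in $N_{k_2}$ and $N_{k_5}$. The term $A_{k_0}h'$, which is at most $Ca^3\le Ca^2\omega$, occurs only in $N_{k_3}$. Since $\sum_{q-p=k}|p|^{-5}|q|^{-5}\le C|k|^{-5}$, it follows that
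\begin{equation}
|N_k|+|(k\cdot h')A_k|\le
\begin{cases}
Ca^2\omega,&k=k_2,\dots,k_5,\\
CKa^3\omega|k|^{-5},&k=k_1\text{ or }|k|>1 .
\end{cases}
\label{Nb}
\end{equation}
In the sum defining $N_{k_0}$, the mode $k_0$ meets only the mode $2k_0$, which obeys \rf{high}, and the mode $k_1$ does not meet itself. As $a\le\delta^{1/4}\omega$, we get
\begin{equation}
|N_{k_0}|\le CKa^3\omega^2,\qquad (k_0\cdot h')A=-A^2A'+O(a^3\omega^2).
\label{N0}
\end{equation}

The kernels of $|k|^2G_k$ and $|k|\,\partial_zG_k$ are bounded by $\frac12|k|e^{-|k||z|}$. Hence $|\Fc_k|\le CKa^3\omega|k|^{-5}$ for $|k|>1$. Likewise $|\Fc_{k_0}|\le Ca^2\omega$ on $(-5L,-L/2)$, and $|\Fc_{k_0}|\le CKa^3\omega$ on $(-L/2,0)$.

On $(0,L)$, every contribution to $\Fc_{k_0}$ is at most $CKa^3\omega^2$, apart from the term $(G_{k_0}\varphi)'$ in $\Fc^A_{k_0}$. Here $\varphi=A^2A'$ on $(0,2L)$ and $\varphi=0$ elsewhere. This function is even about $L$, so it has no jump there, and \rf{ivp} gives $\varphi'=\Pi+O_K(a^5)$ on $(0,2L)$. The function $\Pi$ is odd about $L$, and $|\Pi'|\le C_Ka^5$ away from its jump at that point. Treating the jump exactly, we find
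\[
(G_{k_0}\varphi)'=\Pi-\Pi(L)e^{z-L}+O_K(a^5+\delta a^3e^{-z})\qquad(0<z<L).
\]
Since $a^2\le\delta^{1/2}\omega^2$, the new $F_{k_0}$ is at most $CKa^3\omega^2$ on $(0,L)$. We now fix $K$ larger than all these constants $C$. The recomputed functions then form an input.

It remains to adjust $\theta$. Let $\Theta(\xi)$ be the continuous angle, with $0<\Theta(0)<\pi$, for which $(m\alpha,\dot\alpha)$ is a positive multiple of $(\sin\Theta,\cos\Theta)$. Evaluating all functions at $z=L$, set
\begin{equation}
\Psi_1=D-\tfrac14H\gamma,\qquad \Psi_2=-\gamma,\qquad
\Psi_3=\Theta-\pi\lfloor\Theta_*L^{2/3}/\pi\rfloor .
\label{Psi}
\end{equation}
The new $\theta$ is the point of $\Qc$ nearest to $\theta-(\Psi_1,\Psi_2,\Psi_3)$.

{\bf Lemma 1.} {\it For every large $L$, this map of inputs and parameters has a fixed point. At a fixed point, $\Psi_i>0$ is possible only if $\theta_i$ is at the lower end of its range, and $\Psi_i<0$ only if it is at the upper end.}

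To prove this, centre each input function and divide it by the size of its permitted range. This identifies the inputs, for every $\theta$, with one countable product of unit balls of $L_\infty(0,L)$. The product is convex, and is compact and metrisable in the weak-$*$ topology.

Let a sequence of inputs and parameters converge, with $L$ fixed. The corresponding $X_k$ have bounded second derivatives, so subsequences converge in $C^1$. The limits solve the limiting boundary and initial value problems, whose solutions are unique. Thus $X_k$ converges in $C^1$ and $X_k''$ converges weak-$*$. Second derivatives enter \rf{N} linearly, with uniformly convergent coefficients, and the sums have uniformly small tails. The map is therefore continuous, and the Schauder--Tychonoff theorem gives a fixed point. The last assertion follows from the definition of the new $\theta$.

\section{Local behaviour at the corners}\label{seccorner}

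Take any sequence $L\to\infty$, with a fixed point for each $L$. We shall show that along a subsequence these give solutions as in Theorem 2. This suffices, since the sequence could otherwise be chosen among values of $L$ for which the theorem fails.

\subsection{The limiting problem}

Pass to a subsequence on which $\theta$ converges, $y$ and $\alpha$ converge locally in $C^1$, and $n$ converges locally uniformly. We keep the same letters for the limits. By \rf{split}, \rf{n}, \rf{ab} and \rf{gU}, for $\xi\ge0$ they satisfy
\begin{align}
&\ddot y=vy,\quad y(0)=1,\quad y(\infty)=0,
&&n=m^2-\sigma\int_\xi^\infty y^2,\label{lim1}\\
&\ddot\alpha+n\alpha=0,\quad\alpha(0)=1,\quad\dot\alpha(0)=d,
&&v_0=-n(0)+\sigma\int_0^\xi\alpha^2 .\label{lim2}
\end{align}
Here $d=-\dot y(0)$, the function $v_0$ is the limit of $\delta^{-2}U$, and $v$ is $v_0$ truncated to $[\xi/\kappa,\kappa(1+\xi)]$. Note that $\frac25<\sigma<1$. We do not need uniqueness for this problem, only the following bounds.

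{\bf Lemma 2.} {\it There are positive constants $m_1$, $c_*$ and $C_*$, independent of $\kappa\ge2$, with the following property. For $0<m\le m_1$, any such limit has $c_*\le v_0(0)\le2$ and $0\le m^2-n\le e^{1-\xi}$. Moreover $H=\dot\alpha^2+n\alpha^2$ tends to a limit $H_\infty\in[c_*,C_*]$ as $\xi\to\infty$.}

In the proof all constants are purely numerical. The function $y$ is positive, convex and decreasing, so $d>0$. We have
\begin{equation}
\alpha(\xi)=\cos m\xi+d\,\frac{\sin m\xi}m+\int_0^\xi\frac{\sin m(\xi-t)}m\,(m^2-n(t))\,\alpha(t)\,dt .
\label{volt}
\end{equation}
Since $n\le m^2\le\frac1{100}$, this gives $\alpha\ge\cos m\xi$ on $[0,1]$. It follows that $v_0$ and $v$ are at least $\frac14$ for $\xi\ge1$. Hence $y\le\min(1,e^{(1-\xi)/2})$, which gives $m^2-n\le e^{1-\xi}$ and $v_0(0)\le2$.

Gronwall's inequality applied to \rf{volt} now yields $|\alpha|\le C(1+\xi+d\xi)$. Therefore $v\le\max(v_0,1)\le C(1+d\xi)^2$ on $[0,1]$. For $0<t\le1$, convexity of $y$ gives
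\[
d=-\dot y(t)+\int_0^tvy\le t^{-1}+Ct(1+td)^2 .
\]
If $d\ge2$ we take $t=2/d$, and conclude in all cases that $d\le C$. Then $y\ge1-C\xi$, so $\int_0^1y^2\ge c$. Thus $v_0(0)=\sigma\int_0^\infty y^2-m^2\ge c_*$ if $m_1$ is small enough.

In particular $v(0)=v_0(0)=-n(0)$. Multiplying $\ddot y=vy$ by $\dot y$ and integrating, we obtain
\begin{equation}
H(0)=d^2-v(0)=\int_0^\infty\dot v\,y^2,\qquad \dot H=\sigma y^2\alpha^2 .
\label{H0}
\end{equation}
As $v$ is non-decreasing, $0\le H(0)\le C$. The bounds already found place $I=\int_0^\infty y^2\alpha^2$ between two positive constants. This proves the lemma.

\subsection{Choice of constants}

Define $s_*>0$ by $\tanh s_*=1/(4\sqrt2)$. Choose $m_0$ and $\Theta_*$, and then $S_0$ and $S_1$, so that
\begin{align}
2m_0^{5/3}(s_*/c_*)^{1/3}&<\Theta_*<2m_1^{5/3}(s_*/C_*)^{1/3},\label{choice1}\\
S_0<8m_0^2s_*/C_*,&\qquad S_1>8m_1^2s_*/c_* .\label{choice2}
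\end{align}
We claim that there is $M\ge1$, depending only on $m_0$, such that
\begin{equation}
|\alpha|\le M,\qquad \xi/M\le\int_0^\xi\alpha^2\le M\xi .
\label{M}
\end{equation}
This holds both for the limit and, when $L$ is large, for the fixed points on the whole of $[0,\delta L]$.

Indeed, in the limit the logarithmic derivative of $\dot\alpha^2+m^2\alpha^2$ is at most $e^{1-\xi}/m$ in modulus. So this quantity is bounded above and below in terms of $m_0$. The same follows for the fixed points on any bounded interval $[0,\xi_1]$. If $\xi_1$ is large, then \rf{tail}, \rf{n} and \rf{H} keep it in $[c_*/2,2C_*]$ for $\xi\ge\xi_1$. This gives the upper bounds in \rf{M}. Since $|\ddot\alpha|\le3|\alpha|+o(1)$, the function $\alpha$ cannot be small in $L_2$ on a unit interval without $\dot\alpha$ being small as well. Together with $\alpha(0)=1$, this gives the lower bound.

We fix $\kappa=4M$. By \rf{M} and Lemma 2, $v=v_0$ in the limiting problem, so \rf{H0} gives
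\begin{equation}
H_\infty=2\sigma I .
\label{Hinf}
\end{equation}
Also $\beta\to\tau\alpha$ locally, so on bounded intervals of $\xi$ the truncation of $T$ has no effect for large $L$.

\subsection{Interaction of the two families of rolls}

We next find the change in $D$ across the corner. Work on a bounded interval of $\xi$, now including negative values, where the limit is $\alpha(\xi)=y(-\xi)$. Put $\alpha_0(\xi)=\alpha(\xi)$ and $\alpha_1(\xi)=-\alpha(-\xi)$. Uniformly on this interval,
\[
Y_{k_j}/a\to\alpha_j\,(\tau k_j^\perp,1),\qquad Y_{k_j}'/a\to0\qquad(j=0,1).
\]
These two modes drive $k_2=k_1-k_0$. As $k_0^\perp\cdot k_1=\sqrt3/2$ and $k_1\cdot k_2=1/2$, we have
\[
\delta^2\ddot T_{k_2}+\mut_{k_2}T_{k_2}=\tfrac{\sqrt3}4\tau^2a^2\alpha_0\alpha_1+o(a^2),\qquad \mut_{k_2}\to-1 .
\]
This holds across $\xi=0$, because that point corresponds to the interior point $z=-2L$ of the problem for $X_{k_0}$ in \S\ref{ssecdamp}. By \rf{unit}, $X_{k_2}/a^2$ and $X_{k_2}'/a^2$ are bounded. Testing against smooth functions of $\xi$ therefore gives the weak-$*$ limits
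\[
T_{k_2}/a^2\rightharpoonup-\tfrac{\sqrt3}4\tau^2\alpha_0\alpha_1,\qquad A_{k_2}'/a^2\rightharpoonup0 .
\]
The only term of $N_{k_0}$ that is not $o(a^3)$ is $(V_{k_2}\cdot k_1)Y_{k_1}$, where $V_{k_2}\cdot k_1=\frac12A_{k_2}'-\frac{\sqrt3}2T_{k_2}$. Hence
\[
N_{k_0}/a^3\rightharpoonup\tfrac38\tau^2\alpha_0\alpha_1^2\,(\tau k_1^\perp,1).
\]

The sources in \rf{FA} for $k=k_0$ are $O_K(a^3)$ on $(-L,L)$, and more distant sources contribute an exponentially small amount. On test functions of $\xi$, the operator $G_{k_0}$ tends to the identity and $\partial_zG_{k_0}$ tends to zero. Also $\Pi=O(\delta^2a^3)$. We conclude that
\[
g_1\rightharpoonup\tfrac38\tau^2\alpha_0\alpha_1^2,\qquad
g_2\rightharpoonup\tfrac3{16}\tau^3\alpha_0\alpha_1^2 .
\]
Identity \rf{D} holds for $\xi<0$ as well, without the term in $P$. So $\dot D\rightharpoonup\frac3{16}\tau^3\alpha_0^2\alpha_1^2$. By \rf{split} and \rf{yR}, $|D(-\zeta)|\le C_K(1+\zeta)e^{-\zeta}+o(1)$ for each fixed $\zeta>0$. Thus $D$ has a local limit which vanishes at $\xi=-\infty$. By \rf{Hinf}, its value at $\xi=+\infty$ is
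\begin{equation}
D_\infty=\tfrac38\tau^3I=\tfrac{\sqrt3}8\,\tau^2H_\infty .
\label{Dinf}
\end{equation}

\section{Flow and field along the sides}\label{secside}

Away from the corner we use the slow variable $s=\delta^2\xi\in[0,S]$. Call a quantity \emph{negligible} if it tends to zero when first $L\to\infty$ and then $\xi_1\to\infty$.

By \rf{tail}, \rf{n} and \rf{H}, the differences $n-m^2$ and $H-H_\infty$ are uniformly negligible on $[\xi_1,\delta L]$. Consider any subinterval of length $2\pi/m$. By \rf{ab}, $\alpha$ differs negligibly in $C^1$ on it from a sinusoid of frequency $m$ and amplitude $H_\infty^{1/2}/m$. The averages for such a sinusoid are
\[
\langle\alpha^2\rangle=\frac{H_\infty}{2m^2},\qquad
\langle\alpha P\rangle=2\langle\alpha^2\dot\alpha^2\rangle-m^2\langle\alpha^4\rangle=-\frac{H_\infty^2}{8m^2}.
\]

Now integrate \rf{D}, \rf{r} and the first of \rf{gU} from $\xi_1$. The terms bounded by $C_K\omega^2$ or $C_K\delta^3$ have negligible integrals. The remaining terms are $O_K(\delta^2)$. So, up to negligible errors, $r$, $D$ and $\gamma$ are uniformly Lipschitz in $s$, and are constant over each period of the sinusoid. Summing over periods shows that their limits satisfy
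\begin{equation}
\frac{dr}{ds}=-\frac D{8m^2},\qquad
\frac{dD}{ds}=-\frac{H_\infty^2\,r}{8m^2},\qquad
\frac{d\gamma}{ds}=-\frac{H_\infty\,r}{2m^2},
\label{slow}
\end{equation}
with initial values $\tau$, $D_\infty$ and $1/\sqrt3$. The convergence is uniform up to $z=L$, except that for $D$ a neighbourhood of $s=0$ is excluded.

Similarly $\dot\Theta=m(\dot\alpha^2-\alpha\ddot\alpha)/(\dot\alpha^2+m^2\alpha^2)$ is bounded, and differs negligibly from $m$ on $[\xi_1,\delta L]$. Since $\delta L=S^{1/3}L^{2/3}$,
\begin{equation}
L^{-2/3}\,\Theta(\delta L)\to mS^{1/3}.
\label{phase}
\end{equation}

\section{Existence of steady-state solutions}\label{secexist}

We now show, one at a time, that the three quantities \rf{Psi} vanish for all large $L$ in the subsequence.

The combination $D-\frac14H_\infty\gamma$ is conserved by \rf{slow}. By \rf{Dinf},
\[
\Psi_1\to\tfrac{\sqrt3}8H_\infty\left(\tau^2-\tfrac23\right).
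\]
This limit is negative for $\tau=\frac12$ and positive for $\tau=1$. Both alternatives to $\Psi_1=0$ in Lemma 1 are therefore excluded. So $\Psi_1=0$ for large $L$, and in the limit $\tau^2=\frac23$ and $D=\frac14H_\infty\gamma$.

With $t=H_\infty s/(8m^2)$, the solution of \rf{slow} is then
\begin{equation}
\gamma=\frac{\cosh t-4\sqrt2\,\sinh t}{\sqrt3},\qquad
r=\left(\frac{31}{48}+\frac{\gamma^2}{16}\right)^{1/2}.
\label{explicit}
\end{equation}
Thus $\gamma$ decreases, and passes through zero at $t=s_*$. By \rf{choice2}, the limit of $\Psi_2$ is negative for $S=S_0$ and positive for $S=S_1$. Hence $\Psi_2=0$ for large $L$, and in the limit $S=8m^2s_*/H_\infty$.

Finally \rf{phase} gives
\[
L^{-2/3}\Psi_3\to2m^{5/3}(s_*/H_\infty)^{1/3}-\Theta_* .
\]
By \rf{choice1} this is negative for $m=m_0$ and positive for $m=m_1$. Hence $\Psi_3=0$ for large $L$.

Next we remove the truncations. By \rf{explicit}, for large $L$ we have $\frac34\le r\le1$ and $\gamma\ge-o(1)$ throughout $[0,L]$. Then \rf{r} and \rf{M} give $|T|\le(M+o(1))a<\kappa a$. Integrating the second of \rf{gU} gives, uniformly,
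\[
\delta^{-2}U=v_0(0)+\frac{\sqrt3}2\int_0^\xi r\alpha^2+o(1)(1+\xi).
\]
By Lemma 2 and \rf{M}, this lies between $\xi/\kappa$ and $\kappa(1+\xi)$. Also $U\le\frac12+o(1)$ by \rf{abbr}. So $U$ is in the range \rf{Ubox}, and neither truncation has any effect. In particular $\widetilde h=h$.

The conditions $\Psi_i=0$ say that $\gamma=\alpha=D=0$ at $z=L$. As $\dot\alpha\ne0$ there, it follows that
\[
A(L)=T(L)=0,\qquad \Pi(L)=0 .
\]
By \rf{ivp} and \rf{Fnew}, equation \rf{modes} therefore holds for $k_0$ on $(0,L)$. It holds for the other modes by \rf{lin}.

The function $X_{k_0}$ is $C^1$ across $z=0$ by construction. It vanishes at $L$ and $-5L$, so its odd extension is $C^1$ at these points too. The mean field is continuous at $0$ by \rf{h0}, and at $L$ because $\gamma(L)=0$. Thus \rf{modes} and \rf{mean} hold on the whole line.

By \rf{high}, the series \rf{ansatz} defines a Lipschitz solution of \rf{Z}. It has zero mean by \rf{sym}. Lastly $\Bv=(h,0)+O(a)$ and $|h|\ge1-O(\delta^2)$, so $\Bv$ vanishes nowhere. This completes the proof of Theorem 2, and hence of Theorem 1.

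\section{Discussion}\label{secdisc}

We have shown that a force of fixed form can maintain an aligned steady dynamo at arbitrarily large Grashof number. The branch \rf{branch} has the global scalings reported for the Archontis dynamo: equal kinetic and magnetic energies in the limit, energy of order $\eps^2$ in $\uv-\bv$, and dissipation of order $\eps$. It meets its image under $\bv\mapsto-\bv$ at $\eps=1$, in a purely hydrodynamic state. Since a steady Navier--Stokes flow always exists, our force has at least three steady states for every $\eps<1$.

On this branch the bounds $O(\eps^{-1})$ and $O(\eps^{-3})$ of GPZ for $\lamv$ are replaced by $O(1)$, with any number of derivatives. The equations obtained by dropping $\eps\nabla^2\lamv$ have an analytic solution, and it is the true limit of the diffusive ones. Thin dissipative structures are therefore not a necessary part of aligned saturation. GPZ traced the cigars of the Kolmogorov case to stagnation points of $\Lamv$, and raised the question of what happens if there are none. Our $\Lamv$ has none for small $\eps$, and no fine scales develop as $\eps\to0$.

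Two limitations should be stressed. First, the force is produced by the construction. It varies on a scale much smaller than the box, although this scale is independent of $\eps$, and we have not estimated how large $L$ must be. The existence of an aligned branch for the Kolmogorov force remains unproved. Secondly, we have no information on whether our states are stable, or whether they can be reached from a weak seed field. As the dependence on $\eps$ in \rf{branch} is explicit, the linearised problem about this branch would be a natural place to begin.

\begin{thebibliography}{}

\bibitem[Archontis(2000)]{Ar00}
Archontis, V. 2000
\emph{Study of generation and evolution of magnetic fields in stars using 3D MHD simulations of turbulent flows.}
PhD Thesis, Copenhagen University.

\bibitem[Cameron \& Galloway(2006a)]{CaGa06a}
Cameron, R. \& Galloway, D. 2006a
Saturation properties of the Archontis dynamo.
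\emph{Mon. Not. R. Astron. Soc.} {\bf 365}, 735--746.

\bibitem[Cameron \& Galloway(2006b)]{CaGa06b}
Cameron, R. \& Galloway, D. 2006b
High field strength modified ABC and rotor dynamos.
\emph{Mon. Not. R. Astron. Soc.} {\bf 367}, 1163--1169.

\bibitem[Cameron \& Galloway(2008)]{CaGa08}
Cameron, R. \& Galloway, D. 2008
A strong field dynamo in the solar tachocline.
Conference slides, Kavli Institute for Theoretical Physics, Santa Barbara.

\bibitem[Coti Zelati, Sorella \& Villringer(2026)]{CoSoVi26}
Coti Zelati, M., Sorella, M. \& Villringer, D. 2026
Smooth autonomous fast dynamo action on the three-torus.
arXiv:2609.04153.

\bibitem[Doering \& Foias(2002)]{DoFo02}
Doering, C.R. \& Foias, C. 2002
Energy dissipation in body-forced turbulence.
\emph{J. Fluid Mech.} {\bf 467}, 289--306.

\bibitem[Dorch \& Archontis(2004)]{DoAr04}
Dorch, S.B.F. \& Archontis, V. 2004
On the saturation of astrophysical dynamos: numerical experiments with the no-cosines flow.
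\emph{Solar Phys.} {\bf 224}, 171--178.

\bibitem[G\'erard-Varet \& Rousset(2007)]{GeRo07}
G\'erard-Varet, D. \& Rousset, F. 2007
Shear layer solutions of incompressible MHD and dynamo effect.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 24}, 677--710.

\bibitem[Gilbert, Ponty \& Zheligovsky(2010)]{GiPoZh10}
Gilbert, A.D., Ponty, Y. \& Zheligovsky, V. 2010
Dissipative structures in a nonlinear dynamo.
\emph{Geophys. Astrophys. Fluid Dyn.}, doi:10.1080/03091929.2010.513332 (arXiv:1005.5259).

\bibitem[Haragus \& Iooss(2021)]{HaIo21}
Haragus, M. \& Iooss, G. 2021
Bifurcation of symmetric domain walls for the B\'enard--Rayleigh convection problem.
\emph{Arch. Ration. Mech. Anal.} {\bf 239}, 733--781.

\bibitem[Morrey(1958)]{Mo58}
Morrey, C.B. 1958
On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I.
\emph{Amer. J. Math.} {\bf 80}, 198--218.

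\bibitem[Navarro-Fern\'andez \& Villringer(2025)]{NaVi25}
Navarro-Fern\'andez, V. \& Villringer, D. 2025
Nonlinear instability for the 3D MHD equations around the Taylor--Couette flow.
arXiv:2510.12707.

\bibitem[Roberts(1972)]{Ro72}
Roberts, G.O. 1972
Dynamo action of fluid motions with two-dimensional periodicity.
\emph{Phil. Trans. R. Soc. Lond. A} {\bf 271}, 411--454.

\bibitem[Seshasayanan \& Gallet(2019)]{SeGa19}
Seshasayanan, K. \& Gallet, B. 2019
Dynamo saturation down to vanishing viscosity: strong-field and inertial scaling regimes.
\emph{J. Fluid Mech.} {\bf 864}, 971--994 (arXiv:1812.09166).

\end{thebibliography}
\end{document}
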